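\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand\bQ{{\mathbf{Q}}}
\newcommand\bZ{{\mathbf{Z}}}
\newcommand\bC{{\mathbf{C}}}
\newcommand\cO{{\mathcal O}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fsl{{\mathfrak{sl}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\GL{{\mathrm{GL}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Uniform bounds for representation zeta functions]{Uniform bounds for representation zeta functions of open subgroups of special linear groups}
\author{Claude}
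\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an open subgroup of index $i$ in $\SL_d(\bZ_p)$ has at most $C\,i\,n^2$ irreducible representations of dimension at most $n$, where $C$ does not depend on the subgroup. More precisely, to the right of the largest abscissa of convergence attached to its root system, the representation zeta function of every compact open subgroup of a semi-simple $p$-adic group is at most a fixed multiple of the inverse of its Haar measure. This dependence on the subgroup is optimal. For $\SL_d$ with $d\ge 3$ we determine the subgroups for which it is attained.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is the following bound.

\begin{thrm}\label{thmCount}
Let $d\ge 2$ and let $p$ be a prime. There is a constant $C=C(d,p)$ such that, for every $n\ge1$, every open subgroup $\Gamma$ of $\SL_d(\bZ_p)$ has at most
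$$
C\cdot[\SL_d(\bZ_p):\Gamma]\cdot n^2
$$
isomorphism classes of continuous irreducible complex representations of dimension at most $n$.
\end{thrm}

For a fixed group $\Gamma$, a bound with an exponent independent of $d$ was first proved by Aizenbud and Avni \cite{AA}, who obtained $22$. The exponent $2$ was stated by Budur and Zordan \cite{BZ}. Their argument has a gap, recorded in an erratum, and the statement was proved by Budur \cite{B}. Herbig, Schwarz and Seaton \cite{HSS} extended it to all semi-simple groups. In these results the constant depends on $\Gamma$. If $s$ is an admissible exponent and $\Gamma$ has index $i$, then induction and restriction \cite[Lemma 2.2]{LM} give the bound $C\,i^{1+s}n^s$. We replace $i^{1+s}$ by $i$, with no loss in $s$.

To state this precisely, write $r_n(\Gamma)$ for the number of classes of continuous irreducible representations of $\Gamma$ of dimension $n$. Put
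$$
\zeta_\Gamma(s)=\sum_{n\ge1}r_n(\Gamma)\,n^{-s},
$$
and let $\alpha_\Gamma$ be the abscissa of convergence of this series. By a $p$-adic field we mean a finite extension $K$ of some $\bQ_p$. We write $\cO_K$ for its ring of integers and $\fp$ for the maximal ideal. Set
$$
\alpha_d=\sup_K\ \alpha_{\SL_d(\cO_K)},
$$
where $K$ runs over all $p$-adic fields. For each prime $p$ the supremum is attained at some extension of $\bQ_p$, see Lemma \ref{lemAlpha}. Hence
$$
\alpha_d\ \left\{
\begin{array}{lll}
<2 & \text{for all } d & \text{by \cite{B},}\\
\ge 1/15 & \text{for all } d & \text{by \cite{LL},}\\
=1 & \text{for } d=2 & \text{by \cite{J},}\\
=2/3 & \text{for } d=3 & \text{by \cite{AKOV}.}
\end{array}\right.
$$
Since $\sum_{j\le n}r_j(\Gamma)\le n^s\zeta_\Gamma(s)$ for $s\ge0$, Theorem \ref{thmCount} is a consequence of the case $s=2$ of our main result.

\begin{thrm}\label{thmMain}
Let $K$ be a $p$-adic field, let $\mu$ be a Haar measure on $\SL_d(K)$, and let $s>\alpha_d$. There is a constant $C$ such that
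$$
\zeta_\Gamma(s)\le \frac{C}{\mu(\Gamma)}
$$
for every compact open subgroup $\Gamma$ of $\SL_d(K)$.
\end{thrm}

The range of $s$ cannot be enlarged when $K$ attains $\alpha_d$. The power of $\mu(\Gamma)$ cannot be improved for any $K$. Indeed, let $\Gamma(j)$ be the principal congruence subgroup of level $\fp^j$, with $j\geq 1$. The quotient $\Gamma(j)/\Gamma(2j)$ is abelian of order $|\cO_K/\fp^j|^{d^2-1}$, so
\begin{equation}\label{eqSharp}
\zeta_{\Gamma(j)}(s)\ge r_1(\Gamma(j))\ge c/\mu(\Gamma(j))
\end{equation}
with $c>0$ independent of $j$. These examples are essentially the only extremal ones.

\begin{thrm}\label{thmRigid}
In the setting of Theorem \ref{thmMain}, let $d\ge3$ and let $\mathcal F$ be a family of compact open subgroups of $\SL_d(K)$. The following are equivalent.
\begin{enumerate}
\item The numbers $\mu(\Gamma)\zeta_\Gamma(s)$, for $\Gamma\in\mathcal F$, are bounded away from zero.
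\item Every $\Gamma\in \mathcal F$ contains a $\GL_d(K)$-conjugate of a principal congruence subgroup, with index bounded independently of $\Gamma$.
\end{enumerate}
\end{thrm}

The closest earlier uniform statements concern particular families of subgroups. Avni, Klopsch, Onn and Voll \cite{AKOV} showed that, for large $j$, the series $\zeta_{\Gamma(j)}(s)$ is a fixed series multiplied by $|\cO_K/\fp^j|^{d^2-1}$. Petschick and Piccolo \cite{PP} found further families of open subgroups whose zeta functions differ by constant factors. For $n=1$, Theorem \ref{thmCount} is a bound on abelianization growth, a notion studied in \cite{LM,Jez}.

We stress what is not proved here. We neither determine $\alpha_d$ nor lower the upper bound for it, and our constants depend on $d$ and on $K$.

The proof uses the orbit method to write $\mu(\Gamma)\zeta_\Gamma(s)$, up to bounded factors, as a $p$-adic integral depending on a lattice in the Lie algebra. The new step is to study the same integral over $\bC$, where lattices become Hermitian metrics. By Berndtsson's complex Pr\'ekopa theorem \cite{Be}, its logarithm is a concave function of the metric, so the integral is largest at a metric invariant under a compact form. The principle that convexity and symmetry locate the extremum is familiar from Brascamp--Lieb inequalities. We return to $\bQ_p$ by applying the usual comparison through resolution of singularities, as in the work of Igusa and Denef, to high moments of the integral.

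Theorem \ref{thmMain} has the following consequences. Let $\Sigma_n$ denote a closed orientable surface of genus $n$.

\begin{cor}\label{corSurf}
There is a constant $C=C(d,K)$ such that, for all $n\ge2$, all $r\ge1$, and all subgroups $Q$ of $\SL_d(\cO_K/\fp^r)$,
$$
|\Hom(\pi_1(\Sigma_n),Q)|\le C\,|Q|^{2n-2}\,|\SL_d(\cO_K/\fp^r)|.
$$
\end{cor}

\begin{proof}
By the Frobenius--Mednykh formula, the left side equals $|Q|^{2n-1}\zeta_Q(2n-2)$. If $\Gamma$ is the preimage of $Q$ in $\SL_d(\cO_K)$, then $\zeta_Q(2n-2)\le\zeta_\Gamma(2)$. By Theorem \ref{thmMain}, this is at most a constant times $[\SL_d(\cO_K/\fp^r):Q]$.
\end{proof}

In the next statement, zeta functions of discrete groups count all finite-dimensional irreducible complex representations. The proof is at the end of Section \ref{secRed}.

\begin{cor}\label{corArith}
Let $d\ge3$, let $s>2$, and let $S$ be a finite set of primes. There is a constant $C$ such that $\zeta_\Gamma(s)\le C\,[\SL_d(\bZ):\Gamma]$ for every congruence subgroup $\Gamma$ of $\SL_d(\bZ)$ whose level is divisible only by primes in $S$.
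\end{cor}

The argument for Theorem \ref{thmMain} is not special to type $A$. For a root system $\Phi$, let $\alpha_\Phi$ be the supremum of $\alpha_\Gamma$ over the compact open subgroups of the split groups of type $\Phi$ over all $p$-adic fields. Thus $\alpha_d=\alpha_{A_{d-1}}$. By \cite{HSS} and Lemma \ref{lemAlpha}, we have $\alpha_\Phi<2$.

\begin{thrm}\label{thmGen}
Let $G$ be a connected semi-simple group over a $p$-adic field $K$, with absolute root system $\Phi$. Let $\mu$ be a Haar measure on $G(K)$, and let $s>\alpha_\Phi$. Then $\mu(\Gamma)\zeta_\Gamma(s)$ is bounded as $\Gamma$ runs over the compact open subgroups of $G(K)$.
\end{thrm}

Throughout, we fix an isomorphism $\overline{\bQ}_p\cong\bC$, and $F$ denotes either $\bC$ or a finite extension of $\bQ_p$. The absolute value $|\cdot|$ on $F$ is the modulus for Haar measure, so that $|z|=z\bar z$ on $\bC$. For a tuple $x=(x_i)$ we put $\|x\|=\max|x_i|$ in the $p$-adic case and $\|x\|=\sum|x_i|$ in the complex case.

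\section{Reduction to integrals over the Lie algebra}\label{secRed}

Let $G$, $K$, $\Phi$ and $\mu$ be as in Theorem \ref{thmGen}. Let $\fg$ be the Lie algebra of $G(K)$, regarded as a Lie algebra over $\bQ_p$, and let $m$ be its dimension. Fix a basis $e_1,\dots,e_m$, and write elements of $\fg$ as row vectors. For $g\in\GL_m(\bQ_p)$, let $\fu_g$ be the $\bZ_p$-lattice spanned by the rows of $g$.

To a linear form $X$ on $\fg$ we attach the skew-symmetric matrix
$$
A_X=\big(X([e_i,e_j])\big)_{i,j}.
$$
For a square matrix $A$ over $F$, let $J(A)$ be the norm of the tuple of all minors of $A$, including the empty minor $1$. Over $\bC$ we have $J(A)=\det(1+AA^*)$. Over $\bQ_p$ the theory of elementary divisors gives
\begin{equation}\label{eqRad}
J(gA_Xg^t)=\big[\fu_g:\{Y\in\fu_g\mid X([Y,\fu_g])\subset\bZ_p\}\big].
\end{equation}
For $g\in\GL_m(F)$ and real $s$, define
$$
I_F(g,s)=|\det g|^2\int_{F^m}J(gA_Xg^t)^{-1-s/2}\,dX .
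$$
In the $p$-adic case $dX$ gives $\cO_F^m$ measure $1$. Replacing $g$ by another invertible matrix changes the integrand by a bounded factor. So convergence depends neither on $g$ nor on the basis.

If $U$ has finite index $k$ in a group $\Gamma$ and $s\ge0$, Frobenius reciprocity gives
\begin{equation}\label{eqComm}
\zeta_\Gamma(s)\le k\,\zeta_U(s),\qquad \zeta_U(s)\le k^{1+s}\zeta_\Gamma(s).
\end{equation}

\begin{lemma}\label{lemOrbit}
Every compact open subgroup $\Gamma$ of $G(K)$ has an open subgroup $U=\exp\fu_g$, for some $g\in\GL_m(\bQ_p)$, such that
$$
\zeta_U(s)=|\det g|^{-1}I_{\bQ_p}(g,s).
$$
Moreover, $[\Gamma:U]$ is bounded, and $\mu(U)/|\det g|$ is bounded above and away from zero, independently of $\Gamma$.
\end{lemma}

\begin{proof}
Every compact subgroup of $G(K)$ lies in a maximal one, and these fall into finitely many conjugacy classes \cite[\S3]{T}. Conjugation preserves $\mu$ and the volume on $\fg$. We may therefore assume that $\Gamma$ lies in a fixed compact open subgroup $\Gamma_0$. Fix a uniform open subgroup $\Gamma_1$ of $\Gamma_0$, small enough that $\log$ and $\exp$ are given on it by the usual series in a faithful representation.

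The pro-$p$ group $\Gamma\cap\Gamma_1$ has bounded index in $\Gamma$. It is torsion-free and has rank at most $m$. By \cite[Theorems 3.10 and 4.5]{DDMS}, it has a uniform open subgroup of index bounded in terms of $p$ and $m$. Let $U$ be the group of $p^2$-th powers in that subgroup. Then $U$ is uniform, $[\Gamma:U]$ is bounded, and $\fu=\log U$ is a lattice with $[\fu,\fu]\subset p^3\fu$. Write $\fu=\fu_g$. We have $[\Gamma_1:U]=[\log\Gamma_1:\fu]$, which gives the assertion about $\mu(U)$.

Let $\fu^*$ be the dual lattice of $\fu$. For such $U$, Kirillov's orbit method \cite{Ho,J,BS} gives a bijection between the irreducible characters of $U$ and the coadjoint orbits $\Omega$ in $\fg^*/\fu^*$. The character attached to $\Omega$ has degree $|\Omega|^{1/2}$, and the orbit of $X$ has cardinality \eqref{eqRad}. Therefore
$$
\zeta_U(s)=\sum_{X\in\fg^*/\fu^*}J(gA_Xg^t)^{-1-s/2}.
$$
Since $\fu^*$ has measure $|\det g|^{-1}$, this is the stated formula.
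\end{proof}

We compare different local fields by means of the following standard fact.

\begin{lemma}\label{lemTransfer}
Let $W$ be a smooth affine variety over $\bQ_p$ with a nowhere vanishing top form $\omega$. Let $f_1,\dots,f_r$ be tuples of regular functions on $W$, each tuple having no common zero. For real numbers $a_1,\dots,a_r$, consider
$$
\int_{W(F)}\prod_{j}\|f_j\|^{-a_j}\,|\omega|.
$$
\begin{enumerate}
\item If the integral converges for $F=\bC$, it converges for every finite extension $F$ of $\bQ_p$.
\item There is a finite extension $F_0$ of $\bQ_p$, independent of the $a_j$, such that convergence over $F_0$ implies convergence over $\bC$.
\item If $r=1$ and $f_1$ defines a finite morphism to affine space, the integral converges for all sufficiently large $a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hironaka's theorem, $W$ has a smooth projective compactification $\overline W$ over $\bQ_p$ whose boundary is a simple normal crossings divisor $\bigcup D_i$, and on which each $f_j$ generates an invertible fractional ideal. Let $n_{ij}$ be the order of this ideal along $D_i$, and let $k_i$ be the order of $\omega$ along $D_i$.

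Near a point of $\overline W(F)$ choose coordinates $y$ in which the $D_i$ passing through it are $y_i=0$. There the measure is, up to a factor bounded above and away from zero,
$$
\prod_i|y_i|^{k_i-\sum_ja_jn_{ij}}\,|dy|.
$$
As $\overline W(F)$ is compact, the integral converges if and only if $k_i-\sum_ja_jn_{ij}>-1$ for every $i$ with $D_i(F)\neq\emptyset$. This proves (1). It also proves (2), on taking for $F_0$ a field over which every $D_i$ has a point. In case (3), the valuative criterion of properness shows that $n_{i1}<0$ for all $i$, so the inequalities hold for large $a_1$.
\end{proof}

\begin{lemma}\label{lemAlpha}
We have $\alpha_\Phi=\inf\{s\mid I_\bC(1,s)<\infty\}$. For each prime $p$, the supremum defining $\alpha_\Phi$ is attained over a finite extension of $\bQ_p$.
\end{lemma}

\begin{proof}
Let $\mathfrak s$ be the split semi-simple Lie algebra of type $\Phi$ over $\bQ_p$. Then $\fg\otimes\bC$ is a direct sum of copies of $\mathfrak s\otimes\bC$. In a basis adapted to this sum, the complex integral for $\fg$ is a power of the one for $\mathfrak s$. So we may assume that $\fg=\mathfrak s$, with a Chevalley basis.

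Let $F/\bQ_p$ be finite, and let $\delta$ generate its different. Every $\bQ_p$-linear form on $\mathfrak s\otimes F$ equals $\mathrm{Tr}_{F/\bQ_p}(\delta^{-1}X)$ for a unique $F$-linear form $X$. For this form and the $\cO_F$-span of the Chevalley basis, the index in \eqref{eqRad} is $J(A_X)$, computed over $F$. By Lemma \ref{lemOrbit} and \eqref{eqComm}, the abscissa of any compact open subgroup of a split group of type $\Phi$ over $F$ is therefore $\inf\{s\mid I_F(1,s)<\infty\}$. Now apply Lemma \ref{lemTransfer} (1) and (2) to affine space and the minors of $A_X$. The complex threshold does not depend on $p$, so both claims follow.
\end{proof}

Let $\mathcal S$ be the space of skew-symmetric $m\times m$ matrices, on which $g\in\GL_m$ acts by $A\mapsto gAg^t$. Since $\fg=[\fg,\fg]$, the matrices $A_X$ form an $m$-dimensional subspace $E$ of $\mathcal S$. If $X_1,\dots,X_m$ is the basis dual to $e_1,\dots,e_m$, put
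$$
\varpi=A_{X_1}\wedge\dots\wedge A_{X_m}\in\textstyle\bigwedge^m\mathcal S,\qquad
v(g)=(\det g)^{-2}\,g\varpi,\qquad \theta_F(g)=\|v(g)\|^{-1}.
$$
Here the norm is taken in the Pl\"ucker coordinates coming from the entries $A_{ij}$ with $i<j$. The main technical result is the following.

\begin{thrm}\label{thmTec}
Let $s>\alpha_\Phi$. There are constants $C,c>0$ such that
$$
\theta_{\bQ_p}(g)\le C\qquad\text{and}\qquad I_{\bQ_p}(g,s)\le C\,\theta_{\bQ_p}(g)^{c}
$$
for all $g\in\GL_m(\bQ_p)$.
\end{thrm}

We prove it in Sections \ref{secC} and \ref{secPf}. First we deduce the statements that depend on it directly.

\begin{proof}[Proof of Theorems \ref{thmMain} and \ref{thmGen}]
Choose $U$ and $g$ as in Lemma \ref{lemOrbit}, and put $k=[\Gamma:U]$. By \eqref{eqComm},
\begin{equation}\label{eqRed}
\mu(\Gamma)\zeta_\Gamma(s)\le k^2\,\frac{\mu(U)}{|\det g|}\,I_{\bQ_p}(g,s).
\end{equation}
The right side is bounded by Lemma \ref{lemOrbit} and Theorem \ref{thmTec}.
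\end{proof}

\begin{proof}[Proof of Corollary \ref{corArith}]
By \eqref{eqComm} we may assume that $\Gamma$ lies in the principal congruence subgroup of level $\prod_{p\in S}p$. A closed subgroup of a product of pro-$p$ groups for distinct primes is a product. So the closure of $\Gamma$ in $\prod_p\SL_d(\bZ_p)$ has the form
$$
\prod_{p\in S}\Gamma_p\times\prod_{p\notin S}\SL_d(\bZ_p).
$$
By the congruence subgroup property and superrigidity \cite{BMS}, each irreducible representation of $\Gamma$ is uniquely the tensor product of an irreducible algebraic representation of $\SL_d(\bC)$ and a continuous irreducible representation of this closure; see also \cite{LL}. The same holds for $\SL_d(\bZ)$. Hence
$$
\zeta_\Gamma(s)\le\zeta_{\SL_d(\bZ)}(s)\prod_{p\in S}\zeta_{\Gamma_p}(s).
$$
The first factor is finite for $s>2$ by \cite{B}. Apply Theorem \ref{thmMain} to the others, and note that $[\SL_d(\bZ):\Gamma]=\prod_{p\in S}[\SL_d(\bZ_p):\Gamma_p]$.
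\end{proof}

\section{Boundedness over the complex numbers}\label{secC}

In this section $F=\bC$. We use the following theorem.

\begin{thrm}[Berndtsson \cite{Be}]\label{thmBe}
Let $\phi(z,w)$ be plurisubharmonic on $\bC\times\bC^m$, and suppose that $\phi(z,e^{it}w)=\phi(z,w)$ for all real $t$. Then
$$
z\longmapsto-\log\int_{\bC^m}e^{-\phi(z,w)}\,dw
$$
is subharmonic or identically $-\infty$.
\end{thrm}

\begin{prop}\label{propC}
Let $s>\alpha_\Phi$. Then $I_\bC(g,s)$ is bounded on $\GL_m(\bC)$. Moreover, the orbit $v(\GL_m(\bC))$ is closed in $\bigwedge^m\mathcal S$.
\end{prop}

\begin{proof}
A change of basis of $\fg\otimes\bC$ replaces $I_\bC(g,s)$ and $v(g)$ by non-zero constant multiples of $I_\bC(gg_0,s)$ and $v(gg_0)$, for a fixed $g_0$. So we may choose the basis freely. Decompose $\fg\otimes\bC$ into simple ideals $\fg_i$. In each $\fg_i$ take a basis of a compact real form that is orthonormal for minus the Killing form. Let $L\subset \mathrm U(m)$ be the connected adjoint group of the resulting compact form of $\fg\otimes\bC$. Let $T$ be the torus of matrices that act by a scalar on each $\fg_i$.

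\emph{Invariance.} If $h\in L$ or $h\in T$, then $hA_Xh^t=A_{\tau X}$ for a linear map $\tau$ with $\det\tau=(\det h)^2$. Indeed, for $h\in L$ both determinants are $1$. If $h$ acts on $\fg_i$ by $\lambda_i$, then $\tau$ acts on $\fg_i^*$ by $\lambda_i^2$. It follows that $I_\bC(g,s)$ and $\theta_\bC(g)$ are invariant under right multiplication by $L$ and by $T$. They are also invariant under left multiplication by $\mathrm U(m)$, because $J$ and the norm on $\bigwedge^m\mathcal S$ are unitarily invariant.

\emph{The identity is a critical point.} Let $f$ be any real $C^1$ function on $\GL_m(\bC)$ with these invariance properties. Its differential at $1$ vanishes on skew-Hermitian matrices. On Hermitian matrices it has the form $Y\mapsto\tr(Y_0Y)$ with $Y_0$ Hermitian. Since $f$ is invariant under conjugation by $L$, the matrix $Y_0$ commutes with $L$. The $\fg_i$ are pairwise non-isomorphic irreducible representations of $L$, so $Y_0$ lies in the Lie algebra of $T$. Right invariance under $T$ now gives $\tr(Y_0^2)=0$. Thus the differential of $f$ at $1$ is zero.

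Apply this first to $f(g)=\|v(g)\|$. We find that $\varpi$ is a critical point of the Hermitian norm on its orbit. By the theorem of Kempf and Ness \cite{KN}, the orbit is closed.

Next take $f(g)=-\log I_\bC(g,s)$, which is finite by Lemma \ref{lemAlpha}. The tuple of minors of $gAg^t$ is obtained from that of $A$ by a linear map depending polynomially on $g$. So for $g$ in a compact set, $J(gAg^t)/J(A)$ is bounded above and away from zero, and its derivatives in $g$ are bounded, uniformly in $A$. By dominated convergence $f$ is $C^1$. Hence $1$ is a critical point of $f$.

\emph{Convexity.} Fix a Hermitian matrix $Y$, and put $g(z)=e^{zY}$. The function
$$
\phi(z,X)=(1+s/2)\log J\big(g(z)A_Xg(z)^t\big)
$$
is a positive multiple of the logarithm of a sum of squared moduli of holomorphic functions, so it is plurisubharmonic. It is invariant under $X\mapsto e^{it}X$, since each minor is homogeneous in $X$. Also $\log|\det g(z)|$ is harmonic. By Theorem \ref{thmBe}, $f(g(z))$ is subharmonic.

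Left invariance under $\mathrm U(m)$ shows that $f(g(z))$ depends only on the real part of $z$. It is therefore a convex function of the real part, and its derivative at $0$ vanishes. Hence $f(e^Y)\ge f(1)$. By the polar decomposition, $I_\bC(g,s)\le I_\bC(1,s)$ for all $g$.
\end{proof}

\section{Proof of Theorem \ref{thmTec}}\label{secPf}

Write $I=I_{\bQ_p}$ and $\theta=\theta_{\bQ_p}$. We begin with two elementary estimates.

\begin{lemma}\label{lemEasy}
For all $g\in\GL_m(\bQ_p)$ and all real $s$, we have $I(g,s)\ge\theta(g)$. If $s\ge 2m$, then $I(g,s)\le C\,\theta(g)$, with $C$ independent of $g$.
\end{lemma}

\begin{proof}
After integral changes of coordinates, the injective linear map $X\mapsto gA_Xg^t$ is diagonal, and the product of its diagonal entries has absolute value $\|g\varpi\|$. Hence, for any non-negative function $\psi$,
$$
|\det g|^2\int_{\bQ_p^m}\psi(\|gA_Xg^t\|)\,dX=\theta(g)\int_{\bQ_p^m}\psi(\|x\|)\,dx.
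$$
The first claim follows because $J(A)=1$ when $\|A\|\le1$. The second follows because $J(A)\ge\max(1,\|A\|)$ and $\max(1,\|x\|)^{-m-1}$ is integrable on $\bQ_p^m$.
\end{proof}

Let $H$ be the identity component of the group $\{h\in\GL_m\mid v(h)=\varpi\}$. It is defined over $\bQ_p$. The orbit of $\varpi$ is closed by Proposition \ref{propC}, so $H$ is reductive by Matsushima's criterion. Thus $V=\GL_m/H$ is a smooth affine variety, and $v$ induces a finite morphism $V\to\bigwedge^m\mathcal S$ whose image does not contain $0$. As $H$ is connected and reductive, $V$ carries a nowhere vanishing $\GL_m$-invariant top form $\omega_V$. Every $h\in H$ satisfies $h\varpi=(\det h)^2\varpi$. So $h$ preserves $E$ and acts on it with determinant $(\det h)^2$.

\begin{prop}\label{propEps}
Let $s>\alpha_\Phi$. There is $B>0$ such that, for every integer $k\ge1$,
$$
I(g,s)^k\le C_k\,\theta(g)^{-B}\qquad\text{for all } g\in\GL_m(\bQ_p),
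$$
with $C_k$ independent of $g$.
\end{prop}

\begin{proof}
By Lemma \ref{lemTransfer} (3), we can fix $B>0$ such that $\|v\|^{-B}|\omega_V|$ is integrable on $V(\bC)$. Given $k$, consider the vector bundle
$$
W=\GL_m\times^HE^k
$$
over $V$. Represent its points by tuples $(g,A_{X^{(1)}},\dots,A_{X^{(k)}})$. Because $H$ acts on $E$ with determinant $(\det h)^2$, the expression
$$
\omega=(\det g)^{2k}\,\omega_V\wedge dX^{(1)}\wedge\dots\wedge dX^{(k)}
$$
defines a nowhere vanishing top form on $W$. The coordinates of $v(g)$ and the minors of the matrices $gA_{X^{(j)}}g^t$ are regular functions on $W$. So Lemma \ref{lemTransfer} applies to
\begin{equation}\label{eqMoment}
\int_{W(F)}\|v(g)\|^{-B}\prod_{j=1}^kJ(gA_{X^{(j)}}g^t)^{-1-s/2}\,|\omega|.
\end{equation}

For $F=\bC$, integration along the fibres turns \eqref{eqMoment} into
$$
\int_{V(\bC)}\|v(g)\|^{-B}I_\bC(g,s)^k\,|\omega_V|.
$$
This is finite by Proposition \ref{propC} and the choice of $B$. Hence \eqref{eqMoment} is also finite for $F=\bQ_p$. Restricting to the open subset $\GL_m(\bQ_p)/H(\bQ_p)$ of $V(\bQ_p)$, we obtain
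\begin{equation}\label{eqFinite}
\int_{\GL_m(\bQ_p)/H(\bQ_p)}\theta(g)^{B}I(g,s)^k\,|\omega_V|<\infty.
\end{equation}

The integrand is constant on each orbit of $\GL_m(\bZ_p)$. The measure $|\omega_V|$ is a quotient of Haar measures, so the orbit of $gH(\bQ_p)$ has measure
$$
\frac{\vol\GL_m(\bZ_p)}{\vol\big(H(\bQ_p)\cap g^{-1}\GL_m(\bZ_p)g\big)}.
$$
The denominator is the volume of a compact subgroup of $H(\bQ_p)$. It is bounded independently of $g$, since $H(\bQ_p)$ is unimodular and every compact subgroup lies in one of finitely many conjugacy classes of maximal ones \cite[\S3]{T}. So the measures of the orbits are bounded away from zero, and \eqref{eqFinite} shows that the integrand is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTec}]
Lemma \ref{lemEasy} and the case $k=1$ of Proposition \ref{propEps} give $\theta(g)^{1+B}\le C_1$. So $\theta$ is bounded.

Choose $s_0$ and $s_1$ with $\alpha_\Phi<s_0<s<s_1$ and $s_1\ge2m$. Write $s=(1-t)s_0+ts_1$, where $0<t<1$. By H\"older's inequality,
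$$
I(g,s)\le I(g,s_0)^{1-t}\,I(g,s_1)^{t}.
$$
We bound the first factor by Proposition \ref{propEps}, applied at $s_0$, and the second by Lemma \ref{lemEasy}. This gives
$$
I(g,s)\le C_k'\,\theta(g)^{\,t-(1-t)B/k}
$$
for every $k\geq 1$. Since $B$ does not depend on $k$, the exponent is positive for large $k$.
\end{proof}

\section{The extremal subgroups}

It remains to prove Theorem \ref{thmRigid}. From now on $G=\SL_d$ with $d\ge3$, so that $\fg=\fsl_d(K)$. The group $H$ acts on $\fg$ by right multiplication of row vectors, and $\fu_{gh}=\fu_gh$.

An endomorphism $f$ of a Lie algebra is called a \emph{quasi-derivation} if there is an endomorphism $f'$ such that
$$
[f(Y),Y']+[Y,f(Y')]=f'([Y,Y'])
$$
for all $Y,Y'$. Leger and Luks \cite{LeL} proved that every quasi-derivation of a complex simple Lie algebra of rank at least $2$ is the sum of an inner derivation and a scalar.

\begin{lemma}\label{lemH}
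Every element of $H(\bQ_p)$ acts on $\fsl_d(K)$ as $Y\mapsto\lambda\, hYh^{-1}$, for some $\lambda\in K^\times$ and $h\in\GL_d(K)$.
\end{lemma}

\begin{proof}
Let $f$ lie in the complexified Lie algebra of $H$. Since $H$ preserves $E$, the map $f$ is a quasi-derivation of $\fg\otimes\bC=\bigoplus_i\fg_i$, where each $\fg_i$ is isomorphic to $\fsl_d(\bC)$.

Take $Y\in\fg_i$ and $Y'\in\fg_j$ with $i\ne j$. Then $[f(Y),Y']+[Y,f(Y')]=0$. The two terms lie in $\fg_j$ and $\fg_i$ respectively, so both vanish. Thus $f(Y)$ centralizes every $\fg_j$ with $j\ne i$, and $f$ preserves each $\fg_i$.

By the result of Leger and Luks, $f$ lies in the complexified Lie algebra of the closed subgroup $\mathrm{Res}_{K/\bQ_p}(\mathbf G_{\mathrm m}\times\mathrm{PGL}_d)$ of $\GL(\fg)$. As $H$ is connected, it is contained in this subgroup. The lemma follows on taking $\bQ_p$-points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRigid}]
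Conjugation by $\GL_d(K)$ preserves $\mu$. So (2) implies (1), by \eqref{eqSharp} and \eqref{eqComm}.

Assume (1). For $\Gamma\in\mathcal F$, choose $U=\exp\fu_g$ as in Lemma \ref{lemOrbit}. By \eqref{eqRed} and Theorem \ref{thmTec}, the numbers $\theta(g)$ are bounded away from zero. In other words, the vectors $v(g)$ are bounded. Since $v$ is a finite morphism on $V$, the points $gH$ lie in a compact subset of $V(\bQ_p)$. The orbits of $\GL_m(\bZ_p)$ on $V(\bQ_p)$ are open, so only finitely many of them meet this subset. Hence the matrices $g$ lie in finitely many double cosets $\GL_m(\bZ_p)\,g_i\,H(\bQ_p)$. By Lemma \ref{lemH},
$$
\fu_g=\lambda\, h\,\fu_{g_i}h^{-1}
$$
for some $i$, some $\lambda\in K^\times$, and some $h\in\GL_d(K)$.

Write $\lambda\cO_K=\fp^j$. The measures of the compact subgroups of $\SL_d(K)$ are bounded, so the volumes of the lattices $\fu_g$ are bounded, and $j$ is bounded below. We can therefore fix an integer $j_0$, independent of $\Gamma$, with two properties. First, $\fp^{j_0}\fsl_d(\cO_K)\subset\fu_{g_i}$ for all $i$. Second, $j+j_0$ is always large enough that $\exp$ maps $\fp^{j+j_0}\fsl_d(\cO_K)$ onto $\Gamma(j+j_0)$. Then
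$$
h\,\Gamma(j+j_0)\,h^{-1}\subset U\subset\Gamma.
$$
The measures of the first two groups are both comparable to $|\cO_K/\fp|^{-j(d^2-1)}$, with constants independent of $\Gamma$. Since $[\Gamma:U]$ is bounded, (2) follows.
\end{proof}

\begin{rmk}
The argument for Theorem \ref{thmRigid} needs $d\ge3$. For $\SL_2(\bQ_p)$ we have $E=\mathcal S$, so $I_{\bQ_p}(g,s)$ does not depend on $g$. In that case Lemma \ref{lemOrbit} and \eqref{eqComm} show that $\mu(\Gamma)\zeta_\Gamma(s)$ is bounded away from zero on the family of all compact open subgroups, for every $s>1$.
\end{rmk}

\begin{thebibliography}{DDMS}

\bibitem[AA]{AA} A. Aizenbud, N. Avni, Representation growth and rational singularities of the moduli space of local systems. Invent. Math. 204 (2016).

\bibitem[AKOV]{AKOV} N. Avni, B. Klopsch, U. Onn, C. Voll, Representation zeta functions of compact $p$-adic analytic groups and arithmetic groups. Duke Math. J. 162 (2013).

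\bibitem[BMS]{BMS} H. Bass, J. Milnor, J.-P. Serre, Solution of the congruence subgroup problem for $\SL_n$ ($n\ge3$) and $\mathrm{Sp}_{2n}$ ($n\ge2$). Publ. Math. IH\'ES 33 (1967).

\bibitem[Be]{Be} B. Berndtsson, Pr\'ekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions. Math. Ann. 312 (1998).

\bibitem[BS]{BS} M. Boyarchenko, M. Sabitova, The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem. Israel J. Math. 165 (2008).

\bibitem[B]{B} N. Budur, Rational singularities, quiver moment maps, and representations of surface groups. arXiv:1809.05180.

\bibitem[BZ]{BZ} N. Budur, M. Zordan, On representation zeta functions for special linear groups, with erratum. arXiv:1706.05525.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, Analytic pro-$p$ groups. Second edition, Cambridge University Press, 1999.

\bibitem[HSS]{HSS} H.-C. Herbig, G. W. Schwarz, C. Seaton, When does the zero fiber of the moment map have rational singularities? arXiv:2108.07306.

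\bibitem[Ho]{Ho} R. Howe, Kirillov theory for compact $p$-adic groups. Pacific J. Math. 73 (1977).

\bibitem[J]{J} A. Jaikin-Zapirain, Zeta function of representations of compact $p$-adic analytic groups. J. Amer. Math. Soc. 19 (2006).

\bibitem[Je]{Jez} U. Jezernik, Representation and abelianization growth, particularly along expanding sequences. arXiv:2610.37399.

\bibitem[KN]{KN} G. Kempf, L. Ness, The length of vectors in representation spaces. Lecture Notes in Math. 732, Springer, 1979.

\bibitem[LL]{LL} M. Larsen, A. Lubotzky, Representation growth of linear groups. J. Eur. Math. Soc. 10 (2008).

\bibitem[LeL]{LeL} G. F. Leger, E. M. Luks, Generalized derivations of Lie algebras. J. Algebra 228 (2000).

\bibitem[LM]{LM} A. Lubotzky, B. Martin, Polynomial representation growth and the congruence subgroup problem. Israel J. Math. 144 (2004).

\bibitem[PP]{PP} J. M. Petschick, M. Piccolo, Representation zeta functions of split extensions of $\SL_2^m(\cO)$. arXiv:2602.13027.

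\bibitem[T]{T} J. Tits, Reductive groups over local fields. Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

\end{thebibliography}

\end{document}
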